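\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{rmk}[df]{Remark}

\newcommand{\prf}{\noindent\textit{Proof}}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newcommand{\XD}{X\backslash D}
\newcommand{\scal}{\mathbf{s}}
\newcommand{\sbar}{\overline{\mathbf{s}}}
\newcommand{\uu}{\mathfrak{u}}

\title{\textbf{Constant scalar curvature and cusp singularities:
a short proof of Auvray's constraint}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D=\sum_{j=1}^N D_j$ be a simple normal crossings divisor in a compact
K\"ahler manifold $X$. H.~Auvray showed that if a K\"ahler metric of
Poincar\'e type on $\XD$ has constant scalar curvature $\sbar$, then $\sbar$
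is strictly smaller than the mean scalar curvature $\sbar_{D_j}$ attached to
each component. We give a short proof, which rests on Stokes' theorem and on
the fact that a top degree form on $D_j$ with zero integral is exact. It needs
no circle fibration and no asymptotic expansion of the metric, and the
crossings of $D$ require no separate treatment.
\end{abstract}

\section{Introduction}

The existence of a K\"ahler metric with constant scalar curvature in a given
class is expected to be governed by a stability condition. For complete
metrics with cusps along a divisor, G.~Sz\'ekelyhidi \cite{sze} proposed that
this condition should include a strict inequality between intersection
numbers. H.~Auvray \cite{auv-top} proved that the inequality is indeed
necessary, in any K\"ahler class and for any simple normal crossings divisor.
This note gives a simpler proof of his theorem, in the same generality.

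We first fix the setting. Let $(X,\omega_0)$ be a compact connected K\"ahler
manifold of dimension $m\geq2$, with canonical bundle $K$. Let
$D=\sum_{j=1}^N D_j$ be a simple normal crossings divisor, the $D_j$ being
smooth and connected. Our conventions are $dd^c=2i\partial\overline\partial$,
and $\scal\,\varpi^m=2m\,\varrho\wedge\varpi^{m-1}$ for a K\"ahler form
$\varpi$ with Ricci form $\varrho$ and scalar curvature $\scal$. Choose
defining sections $\sigma_j$ of the line bundles $[D_j]$ and smooth hermitian
norms on these bundles, and put
\[
 \rho_j=-\log|\sigma_j|^2,\qquad \uu=\sum_{j=1}^N\log\rho_j,\qquad
 \omega=\omega_0-dd^c\uu .
\]
The form $dd^c\rho_j$ extends smoothly to $X$, where it represents
$4\pi c_1([D_j])$. The norms are scaled so that $\rho_j\geq1$ and so that
\[
 \omega=\omega_0-\sum_j\frac{dd^c\rho_j}{\rho_j}
        +\sum_j\frac{d\rho_j\wedge d^c\rho_j}{\rho_j^2}
\]
is the usual cusp metric on $\XD$ \cite{c-g,auv-sp}. On a small polydisc in
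which $D=\{z_1\cdots z_p=0\}$, it is quasi-isometric to
\begin{equation}\label{eq_model}
 \sum_{k\leq p}\frac{i\,dz_k\wedge d\overline{z_k}}{|z_k|^2\log^2(|z_k|^2)}
 +\sum_{k>p}i\,dz_k\wedge d\overline{z_k}.
\end{equation}

\begin{df}[\cite{auv-sp,auv-top}]\label{df_poinc}
A K\"ahler form $\varpi$ on $\XD$ is of Poincar\'e type in the class
$[\omega_0]$ if it is quasi-isometric to $\omega$ and
$\varpi=\omega+dd^c\varphi$, where $\varphi$ is smooth on $\XD$,
$\varphi=O(1+\uu)$, and $|\nabla_\omega^k\varphi|_\omega$ is bounded for each
$k\geq1$.
\end{df}

The two numbers to be compared are
\[
 \sbar=-4\pi m\frac{c_1(K[D])[\omega_0]^{m-1}}{[\omega_0]^m},\qquad
 \sbar_{D_j}=-4\pi(m-1)
 \frac{c_1(K[D]|_{D_j})[\omega_0|_{D_j}]^{m-2}}{[\omega_0|_{D_j}]^{m-1}} .
\]
The first is the mean scalar curvature of the metrics of Definition
\ref{df_poinc}. By adjunction, the second is its analogue for $D_j$, equipped
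with the divisor (possibly empty) cut out by the other components.

\begin{thm}[Auvray]\label{thm_main}
If some metric of Poincar\'e type in the class $[\omega_0]$ has constant
scalar curvature on $\XD$, then $\sbar<\sbar_{D_j}$ for $j=1,\dots,N$.
Equivalently,
\[
 m\frac{c_1(K[D])[\omega_0]^{m-1}}{[\omega_0]^m}>
 (m-1)\frac{c_1([D_j])\,c_1(K[D])[\omega_0]^{m-2}}
           {c_1([D_j])[\omega_0]^{m-1}} .
\]
\end{thm}

The idea is to integrate $\sbar_{D_j}-\scal$ against a positive function
$h_R$, a smoothing of $\min(\rho_j,R)$. Up to a fixed smooth form, $-dd^ch_R$
is a Thom form of $D_j$ with bounded $L^1$ norm. After integration by parts,
the potential of the metric is paired with a form which is exact near $D_j$,
so that it contributes only a bounded amount. The volume form of the cusp
contributes at least a positive multiple of $\log R$, and this fixes the sign.

Part \ref{part_link} compares this argument with earlier work. The proof
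occupies parts \ref{part_thom} and \ref{part_prop}. Part \ref{part_gen}
records what it gives when the scalar curvature is not constant.

\section{Links with earlier work}\label{part_link}

\subsection{Sz\'ekelyhidi's numerical constraint}

For a polarized manifold and a smooth connected divisor, the inequality of
Theorem \ref{thm_main} is the condition of \cite[\S3.1.2]{sze}. As explained
in \cite[\S2.2]{aas}, it reads $F''(0)>0$, where $F(c)$ is the
Donaldson--Futaki invariant of the deformation to the normal cone of $D$, and
$F(0)=F'(0)=0$. Positivity of $F$ thus yields only the weak inequality.
Conversely, T.~Aoi's proof of log K-semistability in a special case \cite{aoi}
takes Theorem \ref{thm_main} as an input.

\subsection{Auvray's proof}

The closest work is \cite{auv-top} itself. There a circle action, a connection
form and an invariant function $t_j$ close to $\log\rho_j$ are constructed
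near $D_j$. The potential is split into three components, and the metric and
the Ricci form of $\omega$ are expanded in the resulting frame. This leads to
asymptotic formulas for the integrals of $e^{t_j}\varpi^m$ and
$e^{t_j}\scal\,\varpi^m$ over $\{t_j\leq s\}$. For normal crossings the
construction is repeated, using a connection for which the intersections of
components are totally geodesic. The extensions to extremal metrics in
\cite[Prop.~4.5]{auv-as} and \cite[Thm.~3.2]{auv-fut} build on this analysis.

Two ideas below come from \cite{auv-top}: weighting the scalar curvature by
$\rho_j$, and integrating by parts twice to exploit the smoothness of
$dd^c\rho_j$. Our inequality \eqref{eq_main} corresponds to a linear
combination of Auvray's two formulas, with $s=\log R$. The difference is that
we truncate the weight rather than the domain, and that we form this
combination before estimating anything. There are then no boundary integrals,
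and the leading term in the potential disappears for a cohomological reason,
so it never has to be computed. No result of \cite{auv-top} is used.

The remaining tools are classical. Lemma \ref{lem_stokes} is a form of
Gaffney's theorem \cite{gaf}. Truncating $\log|\sigma_j|^2$ is the device
behind the Lelong--Jensen formula \cite[Ch.~III]{dem}. Writing the scalar
curvature as a second order expression in the logarithm of the volume form, as
in \eqref{eq_scal}, is standard; see for instance \cite{c-c}.

\section{A Thom form near the divisor}\label{part_thom}

From now on $\varpi=\omega+dd^c\varphi$ is of Poincar\'e type, with bounded
scalar curvature $\scal$. Of the bounds on $\nabla_\omega^k\varphi$, only the
case $k=1$ will be used. Norms, boundedness and integrability refer to
$\varpi$, and integrals are over $\XD$ unless otherwise indicated.

\subsection{The scalar curvature and Stokes' theorem}

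Since $\varpi$ is quasi-isometric to \eqref{eq_model}, the following hold.
\begin{itemize}\setlength{\itemsep}{0pt}
 \item Forms which are smooth on $X$ are bounded. So are $d\uu$ and
       $dd^c\uu=\omega_0-\omega$.
 \item The function $1+\uu$ is integrable, because
       $\int_1^\infty x^{-2}(1+\log x)\,dx<\infty$.
 \item The volume form $\varpi^m$ is mutually bounded with
       $\omega_0^m/\prod_k(|\sigma_k|^2\rho_k^2)$.
\end{itemize}
Define two smooth functions on $\XD$ by
\[
 v=\varphi-\uu,\qquad
 f=\sum_k\rho_k-\log\frac{\varpi^m}{\omega_0^m}+\text{constant}.
\]
Then $\varpi=\omega_0+dd^cv$, the function $v$ is integrable, and $dv$ and
$dd^cv$ are bounded. By the third point $f-2\uu$ is bounded. Hence $f$ is
integrable, and we may choose the constant so that $f\geq2\uu$.

Let $\varrho_0$ be the Ricci form of $\omega_0$ and put
$\theta=2\varrho_0-\sum_kdd^c\rho_k$. This is a smooth closed $(1,1)$-form on
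$X$, of class $-4\pi c_1(K[D])$. Twice the Ricci form of $\varpi$ equals
$\theta+dd^cf$, so
\begin{equation}\label{eq_scal}
 \scal\,\varpi^m=m\,\theta\wedge\varpi^{m-1}+m\,dd^cf\wedge\varpi^{m-1}.
\end{equation}
In particular $dd^cf\wedge\varpi^{m-1}$ is bounded.

\begin{lem}\label{lem_stokes}
Let $\beta$, $T$ and $w$ be smooth on $\XD$.
\begin{enumerate}\setlength{\itemsep}{0pt}
 \item[(a)] If $\beta$ is a $(2m-1)$-form, and $\beta$ and $d\beta$ are
  integrable, then $\int d\beta=0$.
 \item[(b)] If $T$ is a bounded closed $(m-1,m-1)$-form, and the function $w$
  and the form $dd^cw\wedge T$ are integrable, then
  $\int h\,dd^cw\wedge T=\int w\,dd^ch\wedge T$ for all $h\in C^\infty(X)$.
\end{enumerate}
\end{lem}

\prf. Take a smooth function $\kappa$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$, and let $\kappa_n=\kappa(\uu/n)$. These functions have
compact support in $\XD$ and converge boundedly to $1$, while $d\kappa_n$ and
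$dd^c\kappa_n$ are uniformly $O(1/n)$. Now let $n\to\infty$ in the identities
$\int\kappa_n\,d\beta=-\int d\kappa_n\wedge\beta$ and
$\int\kappa_nh\,dd^cw\wedge T=\int w\,dd^c(\kappa_nh)\wedge T$, using
dominated convergence. \cqfd

Since $\varpi^k-\omega_0^k=dd^cv\wedge\sum_{l<k}\varpi^l\wedge\omega_0^{k-1-l}$,
part (b) with $h=1$ gives
\begin{equation}\label{eq_coh}
 \int\eta\wedge\varpi^k=\int_X\eta\wedge\omega_0^k
\end{equation}
for every smooth closed $(m-k,m-k)$-form $\eta$ on $X$. It also gives
$\int dd^cf\wedge\varpi^{m-1}=0$. Integrating \eqref{eq_scal} therefore
confirms that the mean of $\scal$ is $\sbar$.

\subsection{The test functions}

Fix $j$, and write $\rho=\rho_j$ and $\alpha=dd^c\rho$. Let $\chi$ be a smooth
concave function on $[0,\infty)$, equal to $x$ on $[0,1]$ and constant on
$[2,\infty)$; thus $0\leq\chi'\leq1$. For $R\geq1$ set
\[
 h_R=R\,\chi(\rho/R),\qquad \tau_R=\alpha-dd^ch_R .
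\]
We have $0<h_R\leq\min(\rho,2R)$. Being constant near $D_j$, the function
$h_R$ is smooth on all of $X$. So $\tau_R$ is a smooth closed form on $X$, of
class $4\pi c_1([D_j])$. Below, $C$, $C_0$ and $O(1)$ are independent of $R$.

\begin{lem}\label{lem_thom}
The form $\tau_R$ vanishes on $\{\rho\leq R\}$, and
\[
 \tau_R\geq-C_0\varpi,\qquad
 \int\tau_R\wedge\varpi^{m-1}=M:=4\pi\int_{D_j}\omega_0^{m-1}>0,\qquad
 \int|\tau_R|\,\varpi^m\leq C .
\]
Moreover, for fixed $w$ and $T$ as in Lemma \ref{lem_stokes}(b),
\begin{equation}\label{eq_green}
 \int h_R\,dd^cw\wedge T=-\int w\,\tau_R\wedge T+O(1).
\end{equation}
\end{lem}

\prf. The vanishing and the lower bound (with some $C_0>0$) are read off from
\[
 \tau_R=\big(1-\chi'(\rho/R)\big)\alpha
        -R^{-1}\chi''(\rho/R)\,d\rho\wedge d^c\rho ,
\]
as $\alpha$ is bounded and $\chi''\leq0$. The value $M$ comes from
\eqref{eq_coh} and Poincar\'e duality. The norm of the nonnegative form
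$\tau_R+C_0\varpi$ is controlled by its trace, whose integral does not depend
on $R$; this gives the $L^1$ bound. Finally, \eqref{eq_green} is Lemma
\ref{lem_stokes}(b), the $O(1)$ being the constant $\int w\,\alpha\wedge T$.
\cqfd

\section{The key propositions}\label{part_prop}

\subsection{Statements, and proof of Theorem \ref{thm_main}}

There is one proposition for each term on the right of \eqref{eq_scal}.

\begin{prop}\label{prop_1}
One has
$\displaystyle\int h_R\,dd^cf\wedge\varpi^{m-1}\leq-2M\log R+O(1)$.
\end{prop}

\begin{prop}\label{prop_2}
One has
$\displaystyle\int h_R\big(\sbar_{D_j}\varpi^m-m\,\theta\wedge\varpi^{m-1}\big)=O(1)$.
\end{prop}

\prf\ \textit{of Theorem \ref{thm_main}.}
By \eqref{eq_scal} and the two propositions,
\begin{equation}\label{eq_main}
 \int h_R\,(\sbar_{D_j}-\scal)\,\varpi^m\geq2mM\log R-C .
\end{equation}
If $\scal$ is constant, it equals $\sbar$. For large $R$ we then get
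$(\sbar_{D_j}-\sbar)\int h_R\,\varpi^m>0$, and $\sbar<\sbar_{D_j}$ because
$h_R>0$. The second form of the inequality follows from the Poincar\'e duality
between $D_j$ and $c_1([D_j])$. \cqfd

\begin{rmk}
The term $\log R$, which makes the inequality strict, comes from the factor
$\rho_j^{-2}$ in the volume form of the cusp. The other components of $D$
enter the estimate only through the integrability of $\uu$.
\end{rmk}

\subsection{Proofs of Propositions \ref{prop_1} and \ref{prop_2}}

\subsubsection{Proof of Proposition \ref{prop_1}}

On $\{\rho>R\}$ we have $f\geq2\uu\geq2\log R$, so $0\leq f-2\log R\leq f$
there. By Lemma \ref{lem_thom},
\begin{align*}
 \int f\,\tau_R\wedge\varpi^{m-1}
 &=2M\log R+\int_{\{\rho>R\}}(f-2\log R)\,\tau_R\wedge\varpi^{m-1}\\
 &\geq2M\log R-C_0\int f\,\varpi^m .
\end{align*}
It remains to apply \eqref{eq_green} with $w=f$ and $T=\varpi^{m-1}$. \cqfd

\subsubsection{Proof of Proposition \ref{prop_2}}

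Consider the polynomial $P(x)=\sbar_{D_j}x^m-m\,\theta\wedge x^{m-1}$.
Expanding it at $\omega_0$ gives
\[
 P(\varpi)=P(\omega_0)+dd^cv\wedge T,\qquad T=P'(\omega_0)+dd^cv\wedge Q .
\]
Here $Q$ is an $(m-2,m-2)$-form which is a polynomial in $\theta$, $\omega_0$
and $dd^cv$, so $Q$ and $T$ are closed and bounded. Since $0<h_R\leq\rho$ and
$\int_X\rho\,\omega_0^m<\infty$, we have $\int h_RP(\omega_0)=O(1)$. By
\eqref{eq_green} it is thus enough to show that
$\int v\,\tau_R\wedge T=O(1)$.

The definition of $\sbar_{D_j}$ says exactly that the smooth closed form
\[
 P'(\omega_0)=m\big(\sbar_{D_j}\,\omega_0^{m-1}
              -(m-1)\,\theta\wedge\omega_0^{m-2}\big)
\]
has integral zero over $D_j$. As $D_j$ is compact and connected, the
restriction of this form to $D_j$ is exact. The form is then exact on a
tubular neighbourhood of $D_j$, by homotopy invariance of de Rham cohomology.
Cutting off a primitive, we obtain a smooth form $\gamma_0$ on $X$ such that
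$d\gamma_0=P'(\omega_0)$ near $D_j$. Put
\[
 \gamma=\gamma_0+d^cv\wedge Q .
\]
Both $\gamma$ and $d\gamma$ are bounded, and $d\gamma=T$ near $D_j$, hence on
the support of $\tau_R$ once $R$ is large. Lemma \ref{lem_stokes}(a), applied
to $\beta=v\,\tau_R\wedge\gamma$, now gives
\[
 \Big|\int v\,\tau_R\wedge T\Big|
 =\Big|\int dv\wedge\tau_R\wedge\gamma\Big|
 \leq C\,\sup|dv|\,\sup|\gamma|\int|\tau_R|\,\varpi^m=O(1).
\]
This proves the proposition, and completes the proof of Theorem
\ref{thm_main}. \cqfd

\section{Generalization: non-constant scalar curvature}\label{part_gen}

Inequality \eqref{eq_main} was obtained without assuming $\scal$ constant, and
without bounds on the higher derivatives of $\varphi$. It has the following
consequence.

\begin{prop}
Let $\varpi=\omega+dd^c\varphi$ be a K\"ahler form on $\XD$, quasi-isometric
to $\omega$, with $\varphi=O(1+\uu)$ and with $d\varphi$ and $\scal$ bounded.
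Then $\liminf_{x\to D_j}\scal(x)<\sbar_{D_j}$ for every $j$.
\end{prop}

\prf. By \eqref{eq_model} the set $\{\rho>r\}$ has volume $O(1/r)$ for
$r\geq1$. Since $h_R\leq\min(\rho,2R)$, there is a constant $A>0$ such that
$\int h_R\,\varpi^m\leq A\log R$ for $R\geq2$. Suppose that
$\scal\geq\sbar_{D_j}-\delta$ on some neighbourhood of $D_j$, with $\delta>0$.
Outside this neighbourhood $\rho$ is bounded, so the left side of
\eqref{eq_main} is at most $\delta A\log R+O(1)$. Hence $\delta\geq2mM/A$, and
the lower limit is at most $\sbar_{D_j}-2mM/A$. \cqfd

\end{document}
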